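\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbH}{\mathbb H}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\PSL}{PSL}

\title{A contractive genus zero functorial field theory associated to a M\"obius covariant net}
\author{Claude}
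\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every M\"obius covariant net makes its vacuum Hilbert space into an algebra for the operad of round discs, with multilinear structure maps of norm exactly one. No diffeomorphism covariance, split property or finiteness condition is needed, and the discs may touch one another. The maps attached to disjoint closed discs extend to the Hilbert space tensor product if and only if the net satisfies the trace class condition. For round discs, this removes diffeomorphism covariance from a theorem of Henriques and Tener and supplies the optimal multilinear bound. As an application, for discs of any shape embedded in the interior of a disc, the multilinear norm of their operator depends on the conformal net only through its central charge.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{M\"obius covariant net} assigns a von Neumann algebra $\cA(I)\subset B(H_0)$ to each interval $I$ of the circle, covariantly for a positive energy representation $U$ of $\PSL_2(\bbR)$. It is a \emph{conformal net} if the symmetry extends to all orientation-preserving diffeomorphisms. This fails for the higher derivatives of the $U(1)$ current \cite{GLW} and for infinite tensor products \cite{CW}.

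Henriques and Tener \cite[Thm.~A]{HT} proved that a conformal net assigns a bounded map $H_0^{\otimes n}\to H_0$ to each embedding of $n$ disjoint closed discs into a disc, compatibly with composition. Their proof uses the semigroup of annuli and the split property, both of which come from diffeomorphism covariance, and it does not determine the norm. The goal of this article is to carry out the construction with M\"obius symmetry alone, and with the best possible constant.

\subsubsection*{Statement of main results}

We take the circle to be $\bbR\cup\{\infty\}$ and the standard disc to be the open upper half-plane $\bbH$. Let $\Gamma=\{g\in\PSL_2(\bbC):g\bbH\subset\bbH\}$.

\begin{defn}
The \emph{operad of round discs} $\mathfrak R$ has as $n$-ary operations the tuples $g\in\Gamma^n$ for which the open discs $g_j\bbH$ are pairwise disjoint. Operations are composed by composing M\"obius maps.
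\end{defn}

As in \cite{HT}, the structure maps are characterised by their effect on \emph{worms}, that is, local operators inserted along arcs. Horizontal segments will suffice. Put
\[
C(z)=\frac{z-i}{1-iz},\qquad g_{c,\lambda}(z)=c+\lambda C(z),
\]
so that $g_{c,\lambda}\bbH$ is the disc with centre $c$ and radius $|\lambda|$. For $x\in M_0:=\cA([-1,1])$ let
\[
\ket{x}=\Delta_{[-1,1]}^{1/4}\,x\Omega,
\]
where $\Delta_I$ is the modular operator of $\cA(I)$ and the vacuum $\Omega$. These vectors are dense in $H_0$, and represent $x$ inserted along a diameter. Let $T(c)=e^{icP}$ be the translation group, extended by contractions to $\Im c\ge0$. Write $x_r$ for the image of a local operator $x$ under the dilation by $r>0$.

\begin{thmalpha}\label{thm:A}
Let $\cA$ be any M\"obius covariant net. For each $g\in\mathfrak R(n)$ there is a unique bounded multilinear map $Y_g:H_0\times\cdots\times H_0\to H_0$ with the following property. If $x_j\in M_0$ and $\gamma_j\in\Gamma$, and $g_j\gamma_j=g_{c_j,r_j}$ with $r_j>0$, then
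\begin{equation}\label{eq:Y}
Y_g\big(U(\gamma_1)\ket{x_1},\dots,U(\gamma_n)\ket{x_n}\big)
=T(c_1)(x_1)_{r_1}T(c_2-c_1)(x_2)_{r_2}\cdots(x_n)_{r_n}\Omega,
\end{equation}
where on the right the indices are arranged by increasing $\Im c_j$. For all $\xi_j\in H_0$,
\begin{equation}\label{eq:contractive}
\|Y_g(\xi_1,\dots,\xi_n)\|\le\|\xi_1\|\cdots\|\xi_n\|,
\end{equation}
with equality when every $\xi_j$ is $\Omega$. The maps $Y_g$ form an algebra for $\mathfrak R$, and they are norm holomorphic along holomorphic families in $\mathfrak R(n)$.
\end{thmalpha}

The bound is independent of the net, of the number of discs and of their positions. For normalised quasi-primary fields of weights $h_j$, inserted at the centres $z_j$ of disjoint discs of radii $r_j$, it reads $|\ip{\phi_1(z_1)\cdots\phi_n(z_n)}|\le\prod r_j^{-h_j}$. For lattice vertex operators this is the planar form of Onsager's electrostatic inequality \cite{Ons}.

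Unlike the operad of \cite{HT}, $\mathfrak R$ is not generated by operations of arity at most two, since a packing of discs need not admit a round circle that splits it into smaller packings. We therefore treat all $n$ discs at once.

\subsubsection*{The trace class condition}

Passing to the Hilbert space tensor product requires exactly one further hypothesis.

\begin{thmalpha}\label{thm:B}
For a M\"obius covariant net the following are equivalent.
\begin{enumerate}
\item[(i)] The operator $q^{L_0}$ is trace class for all $0<q<1$.
\item[(ii)] The map $Y_g$ extends to a bounded operator $H_0^{\otimes n}\to H_0$ whenever the closures of the discs $g_j\bbH$ are pairwise disjoint. They may touch $\partial\bbH$.
\end{enumerate}
Moreover, if $g'\in\mathfrak R(n)$ and $g_j=g'_j\circ C^{-1}\circ(q_jC)$ with $0<q_j<1$, then the Hilbert--Schmidt norm satisfies $\|Y_g\|_2^2\le\prod_j\tr q_j^{2L_0}$.
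\end{thmalpha}

\subsubsection*{Connections to conformal nets}

Theorems~\ref{thm:A} and~\ref{thm:B} concern round discs only, because a M\"obius covariant net comes with no action of other univalent maps. For a conformal net they refer to the operators $Y_{\mathfrak d}$ of \cite{HT}. Combined with that paper, Theorem~\ref{thm:A} then gives an exact result for discs of every shape (Appendix~\ref{sec:conformal}).

\begin{coralpha}\label{cor:C}
Let $\cA$ be a conformal net, and let $\mathfrak d:D_1\sqcup\cdots\sqcup D_n\to D$ be a multidisc embedding in the sense of \cite{HT}, with image in the interior of $D$. The supremum of $\|Y_{\mathfrak d}(\xi_1\otimes\cdots\otimes\xi_n)\|$ over unit vectors is attained at vectors obtained from the vacuum by diffeomorphisms. It depends only on $\mathfrak d$ and the central charge.
\end{coralpha}

\subsubsection*{Method and earlier work}

The central step, Theorem~\ref{thm:lift}, expresses an arbitrary unit vector as a holomorphic average of worms labelled by contractions. It is proved by triangulating a polygon inscribed in the disc and labelling each triangle with Connes cocycles. We then deform the plane by $z\mapsto z+w\bar z$. When $|w|=1$ all discs collapse onto one line, where a correlation function is the expectation of a product of contractions. The mean value property at $w=0$ gives \eqref{eq:contractive}.

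Bounded insertion operators for unitary vertex operator algebras are studied in \cite{IV,SL}, and for the Heisenberg algebra in \cite{Mor}. A Virasoro field is present in all of these settings. Averaging over rotations is a key step in both \cite{MTW} and \cite{HT}. The use of a Connes cocycle as a one-sided dilation is due to Ceyhan and Faulkner \cite{CF}. Lemma~\ref{lem:glue} is a form of the H\"older inequality of Araki and Masuda \cite{AM}, and Lemma~\ref{lem:strip} adapts an argument of Borchers \cite{Bor}. The overall scheme is an instance of complex interpolation of families \cite{CCRSW}.

\section{Background}

\subsection{M\"obius covariant nets}

Inner products are linear in the second variable. An interval is a closed proper arc with nonempty interior, $I'$ is the closure of its complement, and $[a,b]$ is the positively oriented arc from $a$ to $b$.

\begin{defn}
A \emph{M\"obius covariant net} consists of a separable Hilbert space $H_0$, a strongly continuous unitary representation $U$ of $\PSL_2(\bbR)$ whose rotation generator $L_0$ is positive, and an increasing, $U$-covariant family of von Neumann algebras $\cA(I)$ such that $\cA(I)$ commutes with $\cA(I')$. The invariant vectors are the multiples of a unit vector $\Omega$, which is cyclic for $\bigvee_I\cA(I)$.
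\end{defn}

We write $\omega=\ip{\Omega,\cdot\,\Omega}$ and use the following standard consequences \cite{GF,GLW}. The vacuum is cyclic and separating for each $\cA(I)$, and $\cA(I)'=\cA(I')$. Let $\delta_I(s)$ be the M\"obius map that fixes both endpoints of $I$ and has derivative $e^s$ at the initial one. Then
\[
\Delta_I^{z}=U\big(\delta_I(2\pi iz)\big)\qquad(z\in i\bbR),
\]
and the modular conjugation implements the reflection exchanging $I$ and $I'$. The intersection of the algebras of all neighbourhoods of a point is $\bbC1$. By duality, the algebras of bounded intervals of $\bbR$ therefore generate $B(H_0)$.

Put $M=\cA([0,\infty])$, with modular objects $\Delta$ and $J$. Let $\Theta$ be the modular conjugation of $M_0$, so that $\Theta\ket x=\ket{x^*}$.

\subsection{The M\"obius semigroup}

The representation $U$ extends to a strongly continuous representation of $\Gamma$ by injective contractions with dense range, norm holomorphic on the interior of $\Gamma$ \cite{Ols}. Let $\bar g$ denote $g$ with conjugated coefficients, and put $\iota(z)=1/z$ and $\rho_\lambda=C^{-1}\circ(\lambda C)$. Then
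\[
U(g)^*=U(\bar g^{-1}),\qquad \Theta U(g)\Theta=U(\iota\bar g\iota),\qquad U(\rho_\lambda)=\lambda^{L_0}\quad(0<|\lambda|\le1).
\]
Also $g_{c,\lambda}\rho_\mu=g_{c,\lambda\mu}$ and $\overline{g_{c,\lambda}}\,\iota=g_{\bar c,\bar\lambda}$.

We need the following variant of an identity from \cite{BDL}:
\begin{equation}\label{eq:worm}
U(g_{c,r})\ket x=T(c)\,x_r\Omega\qquad(x\in M_0,\ \Im c\ge r>0).
\end{equation}
To see it, write $\delta=\delta_{[-1,1]}$, so that $C=\delta(-i\pi/2)$. For $0\le\Im s\le\pi/2$ we have $\delta(s)\bbH\subset\bbH\cup C^{-1}\bbH$, whence $g_{c,r}\delta(s)\in\Gamma$. The functions $U(g_{c,r}\delta(s))x\Omega$ and $U(g_{c,r})\Delta_{[-1,1]}^{-is/2\pi}x\Omega$ are holomorphic in this strip and agree for real $s$. At $s=i\pi/2$ we get \eqref{eq:worm}.

The space $H_0$ is a direct sum of lowest weight representations. A lowest weight vector $\eta$ of weight $k$ gives a holomorphic family $\eta(b)$, $b\in\bbH$, with $U(g)\eta(b)=g'(b)^k\eta(gb)$ and $\|\eta(b)\|=(\Im b)^{-k}\|\eta\|$. For $\Im b<0$ put $\ell_b(\xi)=\ip{\eta(\bar b),\xi}$. Then
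\begin{equation}\label{eq:ell}
\ell_b(U(g)\xi)=(g^{-1})'(b)^k\,\ell_{g^{-1}b}(\xi)\qquad(g\in\Gamma).
\end{equation}
These functionals separate the points of $H_0$ when $\eta$ varies and $b$ runs over a set with an accumulation point in the lower half-plane.

\subsection{Relative modular operators}

Let $v$ be a cyclic and separating unit vector for $\cA(I)$, with vector state $\omega_v$. Let $R_I=S^*S$, where $S$ is the closure of $xv\mapsto x^*\Omega$, $x\in\cA(I)$. Let $u_I(it)=(D\omega:D\omega_v)_t\in\cA(I)$ be the Connes cocycle. We use two standard facts; see \cite[App.~C]{AM} or \cite[\S2]{HL}. First,
\begin{equation}\label{eq:cocycle}
u_I(z)v=R_I^zv,\qquad R_{I'}^z=\Delta_I^{-z}u_I(z)\qquad(z\in i\bbR).
\end{equation}
Second, for a unitary $y\in\cA(I)$ and $\Re z=\frac12$,
\begin{equation}\label{eq:fold}
R_I^z\,yv=y'\Omega\quad\text{for a unitary }y'\in\cA(I').
\end{equation}
For $z=\frac12$, this holds because the relative modular conjugation differs from that of $\Omega$ by a unitary of the commutant. The general case follows from \eqref{eq:cocycle} with $I$ and $I'$ exchanged.

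\subsection{The flat tube theorem}

Let $\Sigma_m=\{z\in\bbC^m:\Re z_j\ge0,\ \sum\Re z_j\le\frac12\}$. Its \emph{skeleton} is the set of points whose real part is a vertex of this simplex. We include a proof of the form of the Malgrange--Zerner theorem that we need.

\begin{lem}\label{lem:tube}
Let $F:(i\bbR)^m\to H_0$. Suppose that in each variable separately $F$ has a bounded continuous extension to $0\le\Re z_j\le\frac12$ which is holomorphic inside. Suppose also that the resulting function on the skeleton is continuous and bounded by $1$. Then $F$ extends uniquely to a continuous function on $\Sigma_m$ that is holomorphic in the interior. The extension is bounded by $1$, has the given values on the skeleton, and is a locally uniform limit of entire functions.
\end{lem}

\begin{proof}
The functions $F_n(z)=(n/\pi)^{m/2}\int e^{n\sum(z_j-iy_j)^2}F(iy)\,dy$ are entire and bounded on $\Sigma_m$. By a shift of contour, on the skeleton they are Gaussian mollifications of the given values. By the three lines theorem, an entire function bounded on $\Sigma_m$ has the same supremum there as on the skeleton. Applying this to $F_n$ gives the bound. Applying it to $e^{\sum z_j^2}(F_n-F_{n'})$ gives convergence. An extension vanishing on $(i\bbR)^m$ is zero by the boundary uniqueness theorem.
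\end{proof}

In particular, $F$ is holomorphic along every holomorphic map into $\Sigma_m$, even one with values in the boundary.

\section{Vectors as averages of worm insertions}

\begin{defn}
A \emph{lift} of $v\in H_0$ is a weakly measurable family of contractions $a(\varphi)\in M_0$, $|\varphi|<\pi/2$, with the following property. There is a bounded holomorphic function $\Psi$ from the open unit disc to $H_0$ such that
\[
\Psi(e^{2i\varphi})=e^{i\varphi L_0}\ket{a(\varphi)}\ \text{ a.e.},\qquad \Psi(0)=2^{-L_0}v .
\]
\end{defn}

\begin{thm}\label{thm:lift}
Every unit vector in $H_0$ has a lift.
\end{thm}

Let $K$ be the set of vectors that have a lift. The definition prescribes certain Fourier coefficients, which are weak* continuous functions of $a$ in the unit ball of $L^\infty\mathbin{\bar\otimes}M_0$. That ball is weak* compact, so $K$ is closed.

We begin by moving the problem to the disc $|z-i|\le1$. For $\zeta=\tan\varphi$, the map $x+iy\mapsto x+\zeta y$ collapses this disc onto $[\zeta-s,\zeta+s]$, where $s=\sqrt{1+\zeta^2}$.

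\begin{lem}\label{lem:frame}
Let $\Xi:\bbH\to H_0$ be bounded, holomorphic, and continuous up to all but finitely many real points. Suppose that at these real points $\Xi(\zeta)=y(\zeta)\Omega$ for a contraction $y(\zeta)\in\cA([\zeta-s,\zeta+s])$. If $\Xi(i)=U(g_{i,1})v$, then $v\in K$.
\end{lem}

\begin{proof}
Write $\Xi(\zeta)=T(\zeta)a(\varphi)_s\Omega$ with $a(\varphi)\in M_0$, and put $\psi(\zeta)=e^{i\varphi L_0}\ket{a(\varphi)}$. Since $s=(1-i\zeta)e^{i\varphi}$, equation \eqref{eq:worm} gives $T(is)\Xi(\zeta)=U(g_{\zeta+is,\,1-i\zeta})\psi(\zeta)$. Let $b=C^{-1}(-it)$. By \eqref{eq:ell},
\[
\ell_b(\psi(\zeta))=\big((1-i\zeta)C'(b)\big)^k\,\ell_{(1-t)\zeta-it}\big(\Xi(\zeta)\big)
\]
for $t>s$, and hence for all $t>1$ by analyticity in $t$.

For fixed $t>1$, the right side is holomorphic and polynomially bounded in $\zeta\in\bbH$. It is bounded on $\bbR$, so it is bounded by the Phragm\'en--Lindel\"of theorem. By \eqref{eq:ell} its value at $\zeta=i$ is $\ell_b(2^{-L_0}v)$. The functionals $\ell_b$ separate points. Thus, in the variable $w=(1+i\zeta)/(1-i\zeta)=e^{2i\varphi}$, the negative Fourier coefficients of $\psi$ vanish and its mean is $2^{-L_0}v$.
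\end{proof}

We will build $\Xi$ from triangles. Call a bounded holomorphic function $t:\bbH\to H_0$ a \emph{triangle} if it is continuous up to $\bbR\setminus\{0,1\}$, and there $t(\zeta)=x(\zeta)\Omega$ for a contraction $x(\zeta)\in\cA(\conv\{0,1,\zeta\})$. It represents an insertion in the triangle with vertices $0,1,\zeta$. Call $t$ \emph{regular} if it is also continuous at $1$ and $x$ is $*$-strongly continuous on $(0,\infty)$. The next lemma glues triangles in a fan around $0$.

\begin{lem}\label{lem:glue}
Let $x_0\in\cA([0,1])$ be a contraction, and let $t_1,\dots,t_k$ be regular triangles with boundary operators $x_j(\zeta)$. For $b_0,\dots,b_k>0$ put
\begin{equation}\label{eq:fan}
F(b)=(x_0)_{b_0}\;x_1(b_1/b_0)_{b_0}\;x_2(b_2/b_1)_{b_1}\cdots x_k(b_k/b_{k-1})_{b_{k-1}}\,\Omega .
\end{equation}
Then $F$ extends continuously to $\{b_j\ne0,\ 0\le\arg b_0\le\dots\le\arg b_k\le\pi\}$. The extension is holomorphic inside and bounded by $1$. At every real point, $F(b)=y\Omega$ for a contraction $y\in\cA(\conv\{0,b_0,\dots,b_k\})$.
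\end{lem}

\begin{proof}
Let $t$ be a regular triangle and $y\in M$ a contraction. We claim that $z\mapsto x(e^{2\pi iz})\Delta^zy\Omega$ extends from $i\bbR$ to the strip $0\le\Re z\le\frac12$, with values
\begin{equation}\label{eq:faredge}
J(y_{|\zeta|})^*J\;x(\zeta)\Omega,\qquad \zeta=e^{2\pi iz}<0,
\end{equation}
on $\Re z=\frac12$. If $y$ is entire for the modular group, put $y'(z)=J(\Delta^{z-1/2}y\Delta^{1/2-z})^*J\in M'$. This is holomorphic in $z$, and $y'(z)\Omega=\Delta^zy\Omega$. So $y'(z)t(e^{2\pi iz})$ is the required extension. It is bounded by $1$ on both edges, hence throughout. A general $y$ is the $*$-strong limit of its Gaussian regularisations. Their extensions converge locally uniformly on both edges, hence on the strip. This proves the claim.

Write $b_0=e^{2\pi iz_0}$ and $b_j/b_{j-1}=\zeta_j=e^{2\pi iz_j}$. Then
\[
F=\Delta^{z_0}x_0\,x_1(\zeta_1)\Delta^{z_1}x_2(\zeta_2)\Delta^{z_2}\cdots x_k(\zeta_k)\Omega .
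\]
The claim gives the separate extension in each variable, with $t\equiv\Omega$ for $z_0$. Formula \eqref{eq:faredge} gives continuity on the skeleton, so Lemma~\ref{lem:tube} applies. The skeleton is the set of real $b$. By \eqref{eq:faredge}, when $\zeta_j<0$ the factors after the $j$th are reflected to the negative half-line, where they are localised in $\conv\{0,b_j,\dots,b_k\}$. This gives the last assertion.
\end{proof}

We now attach triangles to a vector. Fix real numbers $\alpha_0<\dots<\alpha_k$, and cut the circle at $0$ and at the points $-1/\alpha_j$. Put
\[
N_j=[0,-1/\alpha_j],\qquad I_0=N_0,\qquad I_j=[-1/\alpha_{j-1},-1/\alpha_j],\qquad I_{k+1}=N_k' .
\]
Let $v$ be a unit vector that is cyclic for every $\cA(I_j)$. It is then cyclic and separating for all $\cA(I_j)$ and $\cA(N_j)$. The cocycles $u_{I_j}$ commute by locality. By \eqref{eq:cocycle} and Lemma~\ref{lem:tube},
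\[
v(z)=u_{I_0}(z_0)\cdots u_{I_{k+1}}(z_{k+1})\,v
\]
extends to $\Sigma_{k+2}$, with $\|v(z)\|\le1$.

For $\Im p\ge0$ let $\gamma_p(z)=z/(1-pz)$, an element of $\Gamma$. It sends the nonzero cut points to
\[
b_j(p)=-\frac1{\alpha_j+p}=e^{2\pi iZ_j(p)},\qquad 0\le\Re Z_0\le\dots\le\Re Z_k\le\tfrac12 .
\]
Put $z(p)=(Z_0,\,Z_1-Z_0,\dots,Z_k-Z_{k-1},\,\frac12-Z_k)\in\Sigma_{k+2}$.

\begin{lem}\label{lem:triangles}
There are a unitary $x_0\in\cA([0,1])$ and triangles $t_1,\dots,t_k$ with unitary boundary operators such that, for real $p<-\alpha_k$, the vector \eqref{eq:fan} satisfies
\begin{equation}\label{eq:telescope}
F(b(p))=U(\gamma_p)\,v(z(p)).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:fold} there are unitaries $V_j\in\cA(N_j)$ with $V_j\Omega=R_{N_j'}^{1/2}v$. For imaginary $Z$ put $E_j(Z)=R_{N_j'}^{-Z}V_j\Delta_{N_j}^{-Z}$. By \eqref{eq:cocycle}, this is a unitary of $\cA(N_j)$, and
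\begin{equation}\label{eq:E}
E_j(Z)\Omega=R_{N_j'}^{1/2-Z}v,\qquad u_{N_j}(Z)E_j(Z)=\Delta_{N_j}^ZV_j\Delta_{N_j}^{-Z}.
\end{equation}
Let $G_j=\gamma_{-1-\alpha_j}$, which maps $N_j$ onto $[0,1]$. For real $p<-\alpha_j$,
\begin{equation}\label{eq:G}
\Delta^{Z_j}U(G_j)=U(\gamma_p)\Delta_{N_j}^{Z_j}.
\end{equation}
Indeed, both M\"obius maps fix $0$ with derivative $b_j$ and send $-1/\alpha_j$ to $b_j$.

For $1\le j\le k$ consider, for imaginary arguments,
\[
\tau_j(z_1,z_2,z_3)=R_{N_{j-1}'}^{z_1}\,u_{I_j}(z_2)\,u_{N_j'}(z_3)\,v .
\]
The two cocycles commute, so \eqref{eq:cocycle} gives the separate extensions in $z_2$ and $z_3$. Their product $y$ is a unitary of $\cA(N_{j-1}')$. Hence $yv$ lies in the domain of $R_{N_{j-1}'}^{1/2}$, which sends it to the image of $y^*\Omega$ under a fixed antiunitary. This gives the extension in $z_1$. By Lemma~\ref{lem:tube}, $\tau_j$ extends to $\Sigma_3$.

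The map $p\mapsto\zeta=b_j(p)/b_{j-1}(p)$ is an automorphism of $\bbH$, so we may define
\[
t_j(\zeta)=U(G_{j-1})\,V_{j-1}^*\;\tau_j\big(Z_{j-1},\,Z_j-Z_{j-1},\,\tfrac12-Z_j\big).
\]
For real $p<-\alpha_{j-1}$, equation \eqref{eq:G} gives
\begin{equation}\label{eq:front}
U(G_{j-1})V_{j-1}^*R_{N_{j-1}'}^{Z_{j-1}}=\Delta^{-Z_{j-1}}U(\gamma_p)E_{j-1}(Z_{j-1})^* .
\end{equation}
Here $\Delta^{-Z_{j-1}}U(\gamma_p)$ implements the real M\"obius map $h$ that sends $0$, $-1/\alpha_{j-1}$, $-1/\alpha_j$ to $0$, $1$, $\zeta$. There are three boundary arcs to check.

If $p<-\alpha_j$, then $\zeta>1$. By \eqref{eq:E} and \eqref{eq:front}, $t_j(\zeta)=x_j(\zeta)\Omega$ with
\begin{equation}\label{eq:xj}
x_j(\zeta)=\Ad U(h)\Big(E_{j-1}(Z_{j-1})^*\,u_{I_j}(Z_j-Z_{j-1})\,E_j(Z_j)\Big).
\end{equation}
This unitary is localised in $hN_j=[0,\zeta]$.

If $-\alpha_j<p<-\alpha_{j-1}$, then $\zeta<0$ and the second argument of $\tau_j$ has real part $\frac12$. Apply \eqref{eq:fold} to $I_j$, and note that $N_{j-1}$ and $N_j'$ lie in $I_j'$. By \eqref{eq:front} we obtain a unitary localised in $hI_j'=[\zeta,1]$.

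If $p>-\alpha_{j-1}$, then $0<\zeta<1$ and the first argument has real part $\frac12$. Applying \eqref{eq:fold} to $N_{j-1}'$ gives a unitary localised in $G_{j-1}N_{j-1}=[0,1]$.

Thus $t_j$ is a triangle. Put $x_0=\Ad U(G_0)(V_0)$, and let $p<-\alpha_k$. By \eqref{eq:E} and \eqref{eq:G}, $(x_0)_{b_0}=\Ad U(\gamma_p)(u_{I_0}(Z_0)E_0(Z_0))$. Substitute this and \eqref{eq:xj} into \eqref{eq:fan}. The factors $E_0,\dots,E_{k-1}$ cancel, and $E_k(Z_k)\Omega=R_{I_{k+1}}^{1/2-Z_k}v$. What remains is \eqref{eq:telescope}.
\end{proof}

Let $d(z)=z/2$, so that $\gamma_{i/2}=g_{i,1}d$. Put $r=\Re z(i/2)$. Its entries are positive and add up to $\frac12$.

\begin{lem}\label{lem:polygon}
If $\Re z=r$, then $U(d)v(z)\in K$.
\end{lem}

\begin{proof}
First let $z=z(i/2)$. Multiply each triangle of Lemma~\ref{lem:triangles} by $\theta(\zeta)^\varepsilon$, where $\theta(\zeta)=\frac{\zeta-1}{2(\zeta+i)}$ and $\varepsilon>0$. The new triangles are regular, because $\theta(1)=0$ and the strong and $*$-strong topologies agree on unitaries. Let $F$ be the function that Lemma~\ref{lem:glue} produces from them. By \eqref{eq:telescope} and boundary uniqueness,
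\[
F(b(p))=\prod_j\theta\big(b_j(p)/b_{j-1}(p)\big)^\varepsilon\;U(\gamma_p)v(z(p))\qquad(p\in\bbH).
\]
The points $\beta_j=b_j(i/2)$ lie on the circle $|z-i|=1$. The map $x+iy\mapsto x+\zeta y$, $\zeta\in\bbH$, preserves $\bbH$ and the order of arguments. Thus $\Xi(\zeta)=F(\Re\beta+\zeta\Im\beta)$ is defined, and by Lemma~\ref{lem:glue} it has the boundary values required in Lemma~\ref{lem:frame}. Hence $K$ contains $U(d)v(z)$ times a scalar that tends to $1$ as $\varepsilon\to0$. Since $K$ is closed, this case follows.

For imaginary $y$, the vector $v'=v(y)$ is again cyclic for every $\cA(I_j)$. Its state on $\cA(I_j)$ is that of $\Delta_{I_j}^{y_j}v$, so its cocycles are $\Ad\Delta_{I_j}^{y_j}(u_{I_j}(z_j))$. The cocycle identity gives $v'(z')=v(z'+y)$ for imaginary $z'$, and therefore on $\Sigma_{k+2}$. Now apply the first case to $v'$ with $y=z-z(i/2)$.
\end{proof}

It remains to let the polygon fill the disc.

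\begin{proof}[Proof of Theorem~\ref{thm:lift}]
By Kaplansky's density theorem, the vectors $v=e^{ih}\Omega$ are dense in the unit sphere, where $I$ is an interval and $h\in\cA(I)$ is self-adjoint and entire for the modular group. It is enough to show $U(d)v\in K$ for such a vector. We also have $v=y'\Omega$ for an invertible $y'\in\cA(I')$. Hence $v$ is cyclic for every local algebra, and $\omega_v\le B\omega$ on both $\cA(I)$ and $\cA(I')$, for some constant $B$.

Take partitions as above whose cut points include the endpoints of $I$ and whose mesh tends to zero. Then
\[
\epsilon:=\max_j\|(\omega_v-\omega)|_{\cA(I_j)}\|\to0,
\]
because contractions localised in intervals shrinking to a point have only scalar weak limit points.

Let $\nu$ be the spectral measure of $R_{I_j}$ in $v$. The Powers--St{\o}rmer inequality gives $\int(\sqrt\lambda-1)^2d\nu\le\epsilon$. From $\omega_v\le B\omega$ we get $\Delta_v\le BR_{I_j}$, where $\Delta_v$ is the modular operator of $v$ for $\cA(I_j)$. So $\int\lambda^{-1}d\nu\le B$. Since $(\log\lambda)^2\le4|\sqrt\lambda-1|\,|1-\lambda^{-1/2}|$, the Cauchy--Schwarz inequality yields
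\[
\|(\log R_{I_j})v\|^2\le4\sqrt{\epsilon(1+B)} .
\]

Consider $f(t)=\ip{v,v(tr)}$ on the strip $0\le\Re t\le1$, where $|f|\le1$. For real $y$,
\[
\|v(iyr)-v\|\le\sum_j\|R_{I_j}^{iyr_j}v-v\|\le|y|\,\big(\epsilon(1+B)\big)^{1/4}.
\]
So $f\to1$ locally uniformly on $i\bbR$, and $f(\frac12)\to1$ by the two constants theorem. Each edge has harmonic measure $\frac12$ at $t=\frac12$, so $\sup_y\Re f(1+iy)\to1$. Thus $v$ is a norm limit of vectors $v((1+iy)r)$. Lemma~\ref{lem:polygon} and the closedness of $K$ finish the proof.
\end{proof}

\section{Genus zero functorial field theory from M\"obius covariant nets}

We first study correlation functions of horizontal worms. For $x\in M_0$ and $\lambda>0$ put $\check x=Jx^*J\in M_0$ and $x_{-\lambda}=\check x_\lambda$.

\begin{lem}\label{lem:strip}
For $h>0$, the function $\lambda\mapsto T(ih)x_\lambda T(ih)$ extends to a holomorphic function $X_h(x,\lambda)$ on $|\Im\lambda|<h$, bounded by $\|x\|$. For $|\lambda|<h$,
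\begin{equation}\label{eq:top}
X_h(x,\lambda)\Omega=U(g_{ih,h})(\lambda/h)^{L_0}\ket x .
\end{equation}
\end{lem}

\begin{proof}
Put $y=T(1)xT(-1)\in\cA([0,2])$. Let $m\in M$ be entire for the modular group, and put $m(z)=T(2)\Delta^{-z}m\Delta^zT(-2)\in\cA([2,\infty])$. For $\lambda=e^{2\pi iz}>0$,
\[
T(\lambda)x_\lambda T(\lambda)\,m\Omega=\Delta^z\,y\,m(z)\Omega .
\]
The right side is bounded and holomorphic for $0\le\Re z\le\frac12$. Since $y$ commutes with $m(z)$, its value at $z=\frac12$ is
\[
Jy^*J\,Jm(\tfrac12)^*\Omega=Jy^*J\,T(-2)m\Omega=T(-1)\check xT(-1)m\Omega .
\]
By dilation covariance, it equals $T(\lambda)x_\lambda T(\lambda)m\Omega$ on the whole edge $\lambda<0$. The three lines theorem bounds it by $\|x\|\|m\Omega\|$. So $T(\lambda)x_\lambda T(\lambda)$ extends holomorphically to $\lambda\in\bbH$, with norm at most $\|x\|$.

Multiplying on both sides by $T(ih-\lambda)$ defines $X_h$ for $0\le\Im\lambda<h$. Using $(\check x,-\lambda)$ in place of $(x,\lambda)$ defines it for $-h<\Im\lambda\le0$. The two definitions agree on $\bbR\setminus\{0\}$, so they glue by Morera's theorem, and the singularity at $0$ is removable. Equation \eqref{eq:top} holds for $0<\lambda<h$ by \eqref{eq:worm}, and hence in general.
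\end{proof}

Let $\mathcal O$ be the set of $(c,\lambda)\in\bbC^n\times\bbR^n$ for which the segments $c_j+[-|\lambda_j|,|\lambda_j|]$ are pairwise disjoint. When all $\lambda_j\neq0$, arrange the indices by increasing $\Im c_j$ and put
\[
f(c,\lambda;x)=\ip{\Omega,(x_1)_{\lambda_1}T(c_2-c_1)(x_2)_{\lambda_2}\cdots(x_n)_{\lambda_n}\Omega}.
\]
By locality, the order chosen among segments of equal height does not matter.

\begin{lem}\label{lem:analytic}
The function $f(\cdot,\cdot\,;x)$ extends holomorphically to a neighbourhood of $\mathcal O$ in $\bbC^{2n}$ that does not depend on $x$. The extension is bounded by $\prod\|x_j\|$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:strip} gives the extension and the bound on the set where
\[
|\Im c_j-\Im c_l|>|\Im\lambda_j|+|\Im\lambda_l|\quad\text{for all }j\ne l .
\]
Fix $(c^0,\lambda^0)\in\mathcal O$ and consider the real edge $\{\Im c=\Im c^0,\ \Im\lambda=0\}$. Each ordering of the numbers $\Im(c_j-c^0_j)$, with gaps as above, gives an open wedge over this edge. Near $(c^0,\lambda^0)$ the function $f$ is defined on all of these wedges. Opposite orderings give opposite wedges, and by locality all boundary values agree.

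The edge-of-the-wedge theorem for distributional boundary values \cite{Rud} gives a common extension to a polydisc about $(c^0,\lambda^0)$ that depends only on the geometry. Applying it also to $1/(f-\mu)$, $|\mu|>\prod\|x_j\|$, shows that the bound persists. If two such polydiscs meet, their intersection is convex and contains points with real $\lambda$ and distinct heights. So the local extensions agree.
\end{proof}

For distinct points $c_j$ we may therefore expand $f(c,\lambda;x)=\sum_{m\in\mathbb N^n}\lambda^mf_m(c;x)$ about $\lambda=0$. Let $e_k$ be the projection onto $\ker(L_0-k)$.

\begin{lem}\label{lem:taylor}
The coefficient $f_m(c;x)$ is a bounded multilinear function of the vectors $e_{m_j}\ket{x_j}$, defined on all of $\prod_je_{m_j}H_0$. It is holomorphic in $c$, and $f_m(\mu c;x)=\mu^{-|m|}f_m(c;x)$ for $\mu\in\bbC^\times$.
\end{lem}

\begin{proof}
The coefficient is holomorphic on the connected space of $n$ distinct points, and it is $O(\prod\|x_j\|)$ locally uniformly in $c$. Homogeneity holds for $\mu>0$ by dilation invariance, and hence for all $\mu$.

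Suppose $e_{m_j}\ket{x_j}=0$. By \eqref{eq:top}, $f_m$ vanishes when the heights are distinct and $c_j$ is the highest point. It therefore vanishes identically. Finally, let $\xi\in e_kH_0$ be a unit vector with lift $a$. Then $\xi=e_k\ket x$ for $x=\frac{2^k}\pi\int e^{ik\varphi}a(\varphi)\,d\varphi$, and $\|x\|\le2^k$. This proves that the form is everywhere defined and bounded.
\end{proof}

We can now prove the main estimate.

\begin{thm}\label{thm:estimate}
If the closed discs with centres $z_j$ and radii $r_j>0$ are pairwise disjoint, then $|f(z,r;x)|\le\prod_j\big\|\ket{x_j}\big\|$ for all $x_j\in M_0$.
\end{thm}

\begin{proof}
Assume that the $\ket{x_j}$ are unit vectors, and choose lifts $a_j$ with holomorphic functions $\Psi_j$. Fix $0<\kappa<1$ and put
\[
c_j(\varphi)=\Re(e^{-i\varphi}z_j)+i\kappa\Im(e^{-i\varphi}z_j).
\]
If two of these points have equal height, their distance is $|z_j-z_l|>r_j+r_l$. So the points $(c(\varphi),tr)$, with $|\varphi|\le\pi/2$ and $t\in[-1,1]$, form a compact subset of $\mathcal O$. We claim that
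\begin{equation}\label{eq:mean}
f\Big(z,\frac{tr}{1+\kappa};x\Big)=\frac1\pi\int_{-\pi/2}^{\pi/2}f\big(c(\varphi),tr;a(\varphi)\big)\,d\varphi\qquad(-1\le t\le1).
\end{equation}
By Lemma~\ref{lem:analytic}, both sides are holomorphic in $t$ near $[-1,1]$. It suffices to compare Taylor coefficients at $t=0$.

We have $c(\varphi)=e^{-i\varphi}\tilde c(e^{2i\varphi})$, where $\tilde c_j(w)=\frac12\big((1+\kappa)z_j+(1-\kappa)w\bar z_j\big)$. The points $\tilde c_j(w)$ are distinct for all $|w|\le1$. By Lemma~\ref{lem:taylor}, with $w=e^{2i\varphi}$,
\[
f_m\big(c(\varphi);a(\varphi)\big)=f_m\big(\tilde c(w);e_{m_1}\Psi_1(w),\dots,e_{m_n}\Psi_n(w)\big).
\]
The right side is bounded and holomorphic for $|w|<1$. Its mean on the circle is its value at $w=0$, which is
\[
2^{-|m|}f_m\big(\tfrac{1+\kappa}2z;x\big)=(1+\kappa)^{-|m|}f_m(z;x).
\]
This proves \eqref{eq:mean}. The integrand there is bounded by $1$, because the $a_j(\varphi)$ are contractions. Put $t=1$ and let $\kappa\to0$.
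\end{proof}

The estimate yields correlation functions for arbitrary round discs in the sphere.

\begin{prop}\label{prop:W}
For each $g\in\PSL_2(\bbC)^n$ with pairwise disjoint discs $g_j\bbH$, there is a multilinear form $\cW_g$ on $H_0^n$ of norm at most $1$. These forms are compatible with permutations, and satisfy:
\begin{enumerate}
\item[(i)] $\cW_g(\ket{x_1},\dots,\ket{x_n})=f(c,r;x)$ if $g_j=g_{c_j,r_j}$ with $r_j>0$ and the closed discs are disjoint;
\item[(ii)] $\cW_{(g_j\gamma_j)}(\xi_1,\dots,\xi_n)=\cW_g(U(\gamma_1)\xi_1,\dots,U(\gamma_n)\xi_n)$ for $\gamma_j\in\Gamma$;
\item[(iii)] $\cW_{(hg_j)}=\cW_g$ for $h\in\PSL_2(\bbC)$;
\item[(iv)] $\cW_g$ is norm holomorphic along holomorphic families of such $g$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal C$ be the connected open set of those $g$ whose discs are bounded and have disjoint closures. For $g\in\mathcal C$ write uniquely $g_j=g_{c_j,r_j}k_j$ with $r_j>0$ and $k_j\in\PSL_2(\bbR)$. Define $\cW_g$ by extending (i) with Theorem~\ref{thm:estimate} and precomposing with the $U(k_j)$.

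For (ii) on $\mathcal C$, it suffices to change one disc, from $g_{c,r}$ to $g_{c',r'}=g_{c,r}\gamma$, and to evaluate on vectors $\ket x$. If $c'-c$ is real, then \eqref{eq:worm} and the injectivity of $U(g_{ir,r})$ give $U(\gamma)\ket x=\ket{x'}$, where $x'_r=\Ad T(c'-c)(x_{r'})$. So (ii) holds in this case. Both sides are holomorphic in $c'$ for $|c'-c|<r-r'$, by Lemma~\ref{lem:analytic} and the holomorphy of $U$. Hence (ii) holds on that disc, and on its closure by continuity. Applying (ii) to fixed, slightly larger discs shows that $\cW$ is holomorphic on $\mathcal C$.

For (iii), consider $g_j=h_jC$, where $h_j\in\PSL_2(\bbR)$ and the intervals $h_j[-1,1]$ are bounded and disjoint. Each $h_j$ is an affine map composed with some $\delta_{[-1,1]}(s)$, and the latter commutes with $C$. Therefore
\[
\cW_g(\ket{x_1},\dots,\ket{x_n})=\omega\Big(\prod_j\Ad U(h_j)(x_j)\Big).
\]
This is invariant under real $h$ near the identity. Such $g$ form a totally real submanifold of $\mathcal C$ of maximal dimension. So the diagonal action of $\mathfrak{sl}_2(\bbC)$ annihilates $\cW$ on all of $\mathcal C$. For fixed $g$, we have $hg\in\mathcal C$ exactly when $h^{-1}\infty$ lies outside the closed discs, and this set of $h$ is connected. This proves (iii) on $\mathcal C$, and it extends $\cW$ to all discs in the sphere with disjoint closures.

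For general $g$, put $\cW_g(\xi)=\lim_{q\uparrow1}\cW_{(g_j\rho_q)}(\xi)$. If the $\gamma_j$ are interior points of $\Gamma$ and $q$ is near $1$, then
\[
\cW_{(g_j\rho_q)}\big(U(\rho_q^{-1}\gamma_1)\xi_1,\dots,U(\rho_q^{-1}\gamma_n)\xi_n\big)=\cW_{(g_j\gamma_j)}(\xi).
\]
Since all forms have norm at most $1$, the limit exists on a dense set and hence everywhere. The same identity gives (ii) for interior $\gamma_j$, and the general case follows by density. Property (iii) passes to the limit. Along a holomorphic family, the matrix coefficients are bounded limits of holomorphic functions. With the uniform bound, Cauchy's estimates give (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $g\in\mathfrak R(n)$ define $Y_g$ by
\[
\ip{\Theta\xi_0,Y_g(\xi_1,\dots,\xi_n)}=\cW_{(\iota,g)}(\xi_0,\xi_1,\dots,\xi_n).
\]
Proposition~\ref{prop:W} gives \eqref{eq:contractive}, symmetry and holomorphy.

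To check \eqref{eq:Y}, we may assume by continuity that the discs $g_{c_j,r_j}\bbH$ have disjoint closures. Take $\xi_0=U(\iota g_{c_0,r_0})\ket{x_0}$ with $\Im c_0<-r_0<0$. Such vectors are dense, and
\[
\Theta\xi_0=U(g_{\bar c_0,r_0})\ket{x_0^*}=T(\bar c_0)(x_0^*)_{r_0}\Omega .
\]
By (i) and (ii), both sides of \eqref{eq:Y} have the same inner product with $\Theta\xi_0$. This proves \eqref{eq:Y}. Uniqueness follows by density. We also obtain $Y_g(\Omega,\dots,\Omega)=\Omega$, and $Y_g=U(g)$ when $n=1$.

The composition law follows from the identity
\begin{equation}\label{eq:sew}
\cW_{(g_1,\dots,g_m,hg_1',\dots,hg_n')}(\xi,\xi')=\cW_{(g_1,\dots,g_m,h)}\big(\xi,Y_{g'}(\xi')\big),\qquad g'\in\mathfrak R(n).
\end{equation}
To prove it, use (iii) to arrange that $h=1$. The discs $g_j\bbH$ then lie in the lower half-plane. By density and (ii), we may assume that all vectors are horizontal worms in smaller bounded discs. Cut the product defining $f$ at the real axis. The left side becomes $\ip{\eta,Y_{g'}(\xi')}$, where $\eta$ depends only on the worms below the axis. The case $n=1$, $g'=1$ shows that $\cW_{(g,1)}(\xi,\cdot)=\ip{\eta,\cdot}$. This proves \eqref{eq:sew}.
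\end{proof}

\section{The trace class condition}

Discs in the interior of $\bbH$ can be handled by inserting $q^{L_0}$. For discs that touch $\partial\bbH$ we use an approximation argument. Say that a bounded $n$-linear form $B$ on a Banach space $X$ is \emph{rapid} in the $j$th variable if the following holds. For each $d$ there is a closed subspace of codimension at most $d$ such that restricting the $j$th variable to it leaves a form of norm at most $\epsilon_d$, where $\epsilon_d=O(d^{-k})$ for every $k$.

\begin{lem}\label{lem:rapid}
A form that is rapid in every variable can be written as $\sum_l\phi_{1,l}\otimes\cdots\otimes\phi_{n,l}$, with $\phi_{j,l}\in X^*$ and $\sum_l\prod_j\|\phi_{j,l}\|<\infty$.
\end{lem}

\begin{proof}
By Auerbach's lemma, the given subspaces are kernels of projections $Q_{j,d}$ of rank at most $d$ and norm at most $2d$. Put $B_d=B\circ(Q_{1,d},\dots,Q_{n,d})$. Then $\|B-B_d\|\le n(2d+1)^n\epsilon_d$. The form $B_{d+1}-B_d$ has rank at most $2d+1$ in each variable. Expanded in Auerbach bases, it is a sum of at most $(2d+1)^n$ elementary tensors, each of norm at most $\|B_{d+1}-B_d\|$. These bounds are summable in $d$.
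\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $g_j=g_j'\rho_{q_j}$, then $Y_g=Y_{g'}\circ(q_1^{L_0},\dots,q_n^{L_0})$. Summing the square of \eqref{eq:contractive} over orthonormal eigenbases of $L_0$ gives the Hilbert--Schmidt bound.

Assume (i). Let $n\ge2$, and suppose the closed discs are disjoint. Evaluation on worms shows that
\[
\ip{Y_g(\xi'),Y_g(\xi)}=\cW_{(\bar g_1\iota,\dots,\bar g_n\iota,\,g_1,\dots,g_n)}(\Theta\xi'_1,\dots,\Theta\xi'_n,\xi_1,\dots,\xi_n).
\]
Pair $\xi'_j$ with $\xi_j$, and regard this as an $n$-linear form $B$ on the trace class operators. If $B$ is rapid in every variable, Lemma~\ref{lem:rapid} expresses $Y_g^*Y_g$ as a norm convergent sum of tensor products of bounded operators, which proves (ii).

By (i), the decreasingly ordered eigenvalues of $q^{L_0}$ decay faster than every power. If the $j$th disc does not touch $\partial\bbH$, it can be enlarged concentrically. The $j$th variable then factors through $A\mapsto q^{L_0}Aq^{L_0}$, so $B$ is rapid in it.

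Otherwise, enlarge the $j$th disc slightly, keeping its point of tangency with $\partial\bbH$. After composing $g_j$ on the right with a real M\"obius map, we have $g_j(z)=g_j'(z+i)$, where $g_j'$ parametrises the larger disc. Let $B_t$ be the form obtained from $g_j'(z+it)$ in place of $g_j$. It is $B_0$ with $e^{-tP}$ applied to $\xi_j$ and $\xi'_j$, and $B=B_1$.

For large $t$, this disc and its mirror image lie in a closed round disc that is disjoint from all the other closed discs. By \eqref{eq:sew}, the $j$th variable of $B_t$ factors through some $q^{L_0}$. So $B_t$ is rapid in it, with bounds $\epsilon_d$. Replace $e^{-P}$ by $e^{-P}1_{[0,L]}(P)$. This changes $B$ by at most $2e^{-L}$, and the new operator is $e^{-tP}$ times an operator of norm at most $e^{tL}$. Thus $B$ has bounds $2e^{-L}+e^{2tL}\epsilon_d$ for every $L>0$. Taking $L=k\log d$, with $k$ arbitrary, shows that $B$ is rapid.

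For the converse we follow \cite[\S4]{HT}. By Proposition~\ref{prop:W},
\[
\ip{\Omega,Y_g(\xi_1,\xi_2)}=\cW_g(\xi_1,\xi_2)=\ip{\Theta\xi_1,U(\iota g_1^{-1}g_2)\xi_2}.
\]
If (ii) holds, this form is bounded on $H_0\otimes H_0$, so $U(\iota g_1^{-1}g_2)$ is Hilbert--Schmidt. This operator is $q^{L_0}$ up to unitaries on both sides, and $q\to1$ as the two discs approach each other. Hence $\tr q^{2L_0}<\infty$ for all $q<1$.
\end{proof}

\appendix

\section{Conformal nets}\label{sec:conformal}

Let $\cA$ be a conformal net. We use three properties of the worm insertions of \cite[\S5]{HT25}; see also \cite[\S2]{HT}. A worm on the boundary of a disc acts as the corresponding local operator. Passing from a disc to a larger one applies the annulus operator $Y_A$. For a M\"obius embedding $\gamma$, that operator is $U(\gamma)$.

Apply these to the nested discs $\bbH+i\Im c_j$. They show that the right side of \eqref{eq:Y} is the insertion of the worms $x_j$ along the segments $c_j+[-r_j,r_j]$. The case $n=1$ and the injectivity of $U(g_j)$ identify $U(\gamma_j)\ket{x_j}$ with the corresponding insertion in the $j$th disc. So for round discs the operator of \cite[Thm.~A]{HT} satisfies \eqref{eq:Y}, and it equals $Y_g$ on simple tensors.

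\begin{proof}[Proof of Corollary~\ref{cor:C}]
By Koebe's theorem, $D$ minus the interiors of the embedded discs is conformally equivalent to a round disc minus $n$ round discs. The equivalence is smooth up to the boundary. Let $g\in\mathfrak R(n)$ describe the round configuration, and let $\varphi_0,\dots,\varphi_n$ be the induced diffeomorphisms of boundary circles, with implementing unitaries $U_{\varphi_j}$. By \cite[Prop.~3.11]{HT}, there is a scalar $\mu\in\bbC^\times$ such that
\[
Y_{\mathfrak d}=\mu\,U_{\varphi_0}^*\,Y_g\,(U_{\varphi_1}\otimes\cdots\otimes U_{\varphi_n}).
\]
By Theorem~\ref{thm:A}, the supremum in question is $|\mu|$, and it is attained at $\xi_j=U_{\varphi_j}^*\Omega$.

These vectors lie in the vacuum sectors of the Virasoro subnet. Worm insertions are built from local operators and annulus operators alone, so $Y_{\mathfrak d}$ restricts to the corresponding operator of that subnet. The Virasoro net is determined by its central charge, and hence so is $|\mu|$.
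\end{proof}

\end{document}
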